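\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\hh}{\mathsf h}
\newcommand{\rr}{\mathsf r}
\newcommand{\zz}{\mathsf z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\nn}[2]{|\!|\!| #1 |\!|\!|_{#2}}

\title{Upscaling arbitrary diffusion coefficients at an algebraic rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every symmetric, bounded and uniformly elliptic diffusion coefficient can be replaced by one constant tensor per element of a shape-regular simplicial mesh of size $H$, in such a way that the solution operator changes by $O(H^\gamma)$ in the $L^2$ operator norm. The result holds in any space dimension, without scale separation or any other structural assumption. The exponent $\gamma>0$ and the constant depend on the coefficient only through its ellipticity bounds, and these bounds are preserved up to a prescribed factor. The same rate holds for linear finite elements run with the upscaled tensors. The proof combines the equivalence between two multiscale hybrid methods with a regularity theorem for a local calibration problem.
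\end{abstract}

\maketitle

\section{Introduction}

Simulators of diffusion in heterogeneous media usually accept one constant tensor per mesh element, whereas the medium is often described at a much finer resolution. Converting the fine description into the coarse one is known as upscaling. Many procedures are in use, most of them based on local flow problems (see \cite{Dur91} and the survey \cite{RdM97}), and some on the minimization of a misfit \cite{HN00}. Their analysis typically requires a separation of scales, and exhibits a resonance error when the mesh size approaches the size of the heterogeneities \cite{WEH02}. This leaves a basic question. Given a coefficient that is merely measurable, and that may oscillate at all scales, do accurate elementwise tensors exist at all? The compactness of H-convergence shows that the best achievable error tends to zero with the mesh size, but gives no rate.

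Multiscale methods circumvent the question by changing the discrete space, since polynomial spaces can converge arbitrarily slowly \cite{BO00}. Spectral generalized finite elements \cite{BL11} and the Localized Orthogonal Decomposition \cite{MP14} cover arbitrary coefficients; see \cite{HMP26} for the latest local approximation rates, and \cite{Ye26} for an obstruction when the local complexity is kept fixed. The coarse model they deliver is however no longer a diffusion equation. Two lines of work come closer to our question. Owhadi and Zhang \cite{OZ07} obtain coarse schemes with algebraic rates from global harmonic coordinates, under Cordes-type conditions on the transformed coefficient (cf.~also \cite{DDO09} in the plane). In three dimensions, the Jacobian of these coordinates may change sign \cite{BMN04}. Gallistl and Peterseim \cite{GP17} show that an effective \emph{integral kernel} with exponential decay is accurate for every coefficient. They also compress this kernel into elementwise tensors, whose accuracy is conditional on a homogenization criterion to be checked a posteriori. To our knowledge, no unconditional algebraic rate is available for elementwise tensors.

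Our starting point is the equivalence, due to Chaumont-Frelet, Ern, Lemaire and Valentin \cite{CELV22}, between the Multiscale Hybrid-Mixed (MHM) and the Multiscale Hybrid High-Order (MsHHO) methods (see \cite{Lem26} for an extension). Both methods use the solutions to finitely many local Neumann problems. The first one parametrizes them by their normal fluxes, and the second one by the moments of their traces. A single matrix per cell links the two parametrizations. We use this structure to compare two \emph{coefficients}: if their matrices are close, then so are their solution operators. Upscaling thereby becomes the search for a simple coefficient with a prescribed matrix.

In this work, we answer the above question in the affirmative (cf.~Theorem~\ref{th:main}). For every coefficient, we construct elementwise constant tensors, independent of the source term, such that
\begin{itemize}
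\item the upscaled equation, and its discretization by linear finite elements on the same mesh, reproduce the solution in $L^2$ and the flux in $H^{-1}$ at the rate $H^\gamma$;
\item the MsHHO reconstruction of the coarse solution recovers the exact gradient in $L^2$ at the same rate.
\end{itemize}
The main step is to show that the matrix of any coefficient is nearly matched by a coefficient having fractional differentiability, with a polynomial bound (cf.~Theorem~\ref{th:reg}).

Several tools in that step are borrowed. Penalized misfits over H-closed sets of tensors appear in coefficient identification \cite{DH11}. The discrepancy between affine Dirichlet data and constant Neumann data is a classical measure of homogenization \cite{Huet90,AS16}, and screened correctors go back to \cite{PV81}. The combination of a Caccioppoli inequality for minimizers with a square function estimate follows the regularity theory of quasiconvex integrals \cite{Eva86,KM07}; cf.~also \cite{Dor85}.

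The article is organized as follows. Section~\ref{se:set} collects the notation and the classical results we need. Section~\ref{se:hyb} describes a coefficient through its hybrid matrices, and Section~\ref{se:up} defines the upscaling procedure. The main results are stated and discussed in Section~\ref{se:main}. They are proved in Sections~\ref{se:reg} and~\ref{se:conv}. Section~\ref{se:concl} concludes.

\section{Setting}\label{se:set}

\subsection{Model problem}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz polytope. We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner product and norm of $L^2(D)$, $\av{\cdot}{D}$ for the mean value over $D$, and $|\cdot|$ for the Euclidean or Frobenius norm. Let $\MM(\alpha,\beta)$ be the set of measurable symmetric matrix fields with eigenvalues in $[\alpha,\beta]$, defined on $\Omega$ or on a cube according to the context. We fix $0<\alpha\le\beta$ and a tolerance $\eta>0$, and set
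\[
\MM^+:=\MM\big(\alpha/(1+\eta),(1+\eta)\beta\big).
\]
For $B\in\MM^+$ and $f\in L^2(\Omega)$, the function $u_B\in H^1_0(\Omega)$ is defined by
\begin{equation}\label{eq:model}
(B\nabla u_B,\nabla v)_\Omega=(f,v)_\Omega\qquad\forall v\in H^1_0(\Omega).
\end{equation}
The coefficient to be upscaled is an arbitrary $A\in\MM(\alpha,\beta)$.

\subsection{Partitions}

Let $\TT_H$ be a matching shape-regular simplicial mesh of $\Omega$ whose elements have diameter at most $H\le1$, and let $\Pi_H$ denote elementwise averaging.

We also use an auxiliary partition, which depends on an integer $m\ge1$. The set $\KK_m$ of \emph{blocks} consists of the open cubes of the Cartesian grid of step $1/m$ that are contained in $\Omega$. The remainder $\Omega_0:=\Omega\setminus\bigcup_{K\in\KK_m}\overline K$ has measure $O(1/m)$. Each block $K$ is cut into $m^d$ equal cubes, whose faces lying on $\partial K$ are called the \emph{subfaces} of $K$. The gradient taken separately in each block and in $\Omega_0$ is denoted by $\nabla_m$.

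The constants hidden in $\lesssim$ and $O(\cdot)$ depend only on $d$, $\Omega$, $\alpha$, $\beta$, $\eta$ and, whenever $\TT_H$ is involved, on its shape regularity.

\subsection{Classical tools}

By Meyers' theorem \cite{Mey63} (see \cite{Gro89} for Lipschitz domains), there is $q>2$ such that the following holds for all $B\in\MM^+$. First, $\|\nabla u_B\|_{L^q(\Omega)}\lesssim\|f\|_\Omega$. Second, if $-\ddiv(B\nabla v)=\ddiv g$ in a cube $D$, then
\begin{equation}\label{eq:mey}
\av{|\nabla v|^q}{\frac34D}^{2/q}\lesssim\av{|\nabla v|^2}{D}+\av{|g|^q}{D}^{2/q},
\end{equation}
where $tD$ is the concentric cube scaled by $t$. Set $\vartheta:=\frac12-\frac1q\in(0,\frac12)$. H\"older's inequality gives, for measurable $E\subset\Omega$ and $B,B'\in\MM^+$,
\begin{gather}
\|\nabla u_B\|_E\lesssim|E|^\vartheta\|f\|_\Omega,\label{eq:small}\\
\|\nabla(u_B-u_{B'})\|_\Omega\lesssim\|(B-B')\nabla u_B\|_\Omega\lesssim\|B-B'\|_\Omega^{2\vartheta}\|f\|_\Omega.\label{eq:stab}
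\end{gather}

We need three facts on H-convergence \cite[Ch.~1]{All02}. Every sequence $(C_j)$ in $\MM^+$ has a subsequence that H-converges to some $C\in\MM^+$. Along it, the solutions to a Neumann problem with fixed data converge weakly in $H^1/\R$ to the solution for $C$. Finally, if $C_j$ and $C_j^{-1}$ converge weakly-$*$ to $C_+$ and $C_-$, then
\begin{equation}\label{eq:VR}
C\le C_+,\qquad C^{-1}\le C_-.
\end{equation}

\section{The hybrid matrices of a coefficient}\label{se:hyb}

We first work on the reference block $Q:=(-\frac12,\frac12)^d$. Let $\Lambda$ be the space of functions on $\partial Q$ that are constant on each subface and have zero mean. Its dimension is $n:=2dm^{d-1}-1$. Let $(\lambda_i)_{1\le i\le n}$ be a basis of $\Lambda$ that is orthonormal for the Hilbertian norm $\lambda\mapsto\sup_{v\in H^1(Q)}(\lambda,v)_{\partial Q}/\|\nabla v\|_Q$.

For $B\in\MM^+$, the Neumann liftings $u_i^B\in H^1(Q)/\R$ and the matrix $N(B)$ of the MHM method are defined by
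\begin{equation}
(B\nabla u_i^B,\nabla v)_Q=(\lambda_i,v)_{\partial Q}\quad\forall v\in H^1(Q),\qquad N(B)_{ij}:=(\lambda_i,u_j^B)_{\partial Q}.
\end{equation}
By the choice of basis, $\|\nabla u_i^B\|_Q\lesssim1$, and $N(B)$ is symmetric with eigenvalues between $((1+\eta)\beta)^{-1}$ and $(1+\eta)/\alpha$. For $v\in H^1(Q)$, let $\hat v:=((\lambda_i,v)_{\partial Q})_i\in\R^n$, so that $|\hat v|\le\|\nabla v\|_Q$. The MsHHO reconstruction $r^Bv$ is the function in the span of the liftings and of the constants that has the same mean value as $v$ on each subface.

The next lemma is the lowest-order local form of the correspondence in \cite{CELV22}.

\begin{lemma}[Local equivalence]\label{le:loc}
The reconstruction is well defined, and $\nabla r^Bv=\sum_i(N(B)^{-1}\hat v)_i\nabla u_i^B$. Moreover,
\begin{gather}
(B\nabla r^Bv,\nabla\varphi)_Q=\hat\varphi\cdot N(B)^{-1}\hat v\qquad\forall\varphi\in H^1(Q),\label{eq:loc1}\\
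(B\nabla r^Bv,\nabla r^Bv)_Q=\hat v\cdot N(B)^{-1}\hat v\le(B\nabla v,\nabla v)_Q.\label{eq:loc2}
\end{gather}
\end{lemma}

\begin{proof}
A function $w=\sum_iy_iu_i^B+\text{const}$ has the same subface means as $v$ if and only if $N(B)y=\hat v$ and $\av{w}{\partial Q}=\av{v}{\partial Q}$. This determines $w$, and \eqref{eq:loc1} follows from the definition of the liftings. The choices $\varphi=r^Bv$ and $\varphi=v$ give the same right-hand side in \eqref{eq:loc1}, whence \eqref{eq:loc2} by the Cauchy--Schwarz inequality.
\end{proof}

By translation and dilation, we define $N_K(B)$ and $r_K^B$ on every block $K\in\KK_m$. For $v\in H^1_0(\Omega)$, we let $R_Bv$ be equal to $r_K^Bv$ in each block $K$, and to $v$ in $\Omega_0$. The map $R_B$ is linear, and $\|\nabla_mR_Bv\|_\Omega\lesssim\|\nabla v\|_\Omega$ by \eqref{eq:loc2}.

\begin{lemma}[Exchange of coefficients]\label{le:exch}
Let $B,B'\in\MM^+$ satisfy $|N_K(B)-N_K(B')|\lesssim1/m$ for all $K\in\KK_m$. Then, for all $f\in L^2(\Omega)$,
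\[
\|u_B-u_{B'}\|_\Omega+\|\nabla u_B-\nabla_mR_Bu_{B'}\|_\Omega+\|B\nabla u_B-B'\nabla u_{B'}\|_{H^{-1}(\Omega)}\lesssim m^{-\vartheta/2}\|f\|_\Omega.
\]
\end{lemma}

\begin{proof}
Assume $\|f\|_\Omega=1$, and set $v:=R_Bu_{B'}$ and $e:=v-u_{B'}$. The inverse matrices also differ by $O(1/m)$. Using \eqref{eq:loc2} for both coefficients in the blocks, and \eqref{eq:small} in $\Omega_0$, we get
\begin{equation}\label{eq:ex1}
(B\nabla_mv,\nabla_mv)_\Omega\le(f,u_{B'})_\Omega+O(m^{-\vartheta}).
\end{equation}
In a block $K$, let $\chi:=(1-m^2\operatorname{dist}(\cdot,\partial K))_+$. This function is supported in the layer $L_K$ formed by the small cubes that touch $\partial K$. Since $e$ has zero mean on a face of each of these cubes, the Poincar\'e inequality yields $\|\nabla(\chi e)\|_K\lesssim\|\nabla e\|_K$. It also yields $\|e\|_K\lesssim m^{-1}\|\nabla e\|_K$. Testing \eqref{eq:model} with $(1-\chi)e\in H^1_0(K)$, we infer that
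\[
|(B\nabla u_B,\nabla e)_K|\lesssim\big(\|\nabla u_B\|_{L_K}+m^{-1}\|f\|_K\big)\|\nabla e\|_K.
\]
The layers have total measure $O(1/m)$, and $e=0$ in $\Omega_0$. Hence \eqref{eq:small} gives $(B\nabla u_B,\nabla_mv)_\Omega=(f,u_{B'})_\Omega+O(m^{-\vartheta})$. Expanding the square and using \eqref{eq:ex1}, we obtain
\begin{equation}\label{eq:ex2}
0\le\|B^{1/2}(\nabla u_B-\nabla_mv)\|_\Omega^2\le(f,u_B-u_{B'})_\Omega+O(m^{-\vartheta}).
\end{equation}
Exchanging $B$ and $B'$ shows that $|(f,u_B-u_{B'})_\Omega|\lesssim m^{-\vartheta}$. This bounds the first term in the statement, because $f\mapsto u_B-u_{B'}$ is self-adjoint on $L^2(\Omega)$. It also bounds the second one, by \eqref{eq:ex2}.

For the third term, apply the bound on the second term to the pairs $(B,B')$ and $(B',B')$. It then remains to estimate
\[
\sigma:=B\nabla_mR_Bu_{B'}-B'\nabla_mR_{B'}u_{B'}.
\]
We have $\|\sigma\|_\Omega\lesssim1$ and $\|\sigma\|_{\Omega_0}\lesssim m^{-\vartheta}$. Taking $\varphi$ affine in \eqref{eq:loc1} gives $|K|^{1/2}|\av{\sigma}{K}|\lesssim m^{-1}\|\nabla u_{B'}\|_K$. The Poincar\'e inequality in the blocks then yields $\|\sigma\|_{H^{-1}(\Omega)}\lesssim m^{-\vartheta}$.
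\end{proof}

\section{The upscaling procedure}\label{se:up}

Fix an integer $\nu\ge2$ such that $(2d)^{1/\nu}\le1+\eta$. For a symmetric positive-definite matrix $M$, set
\begin{equation}
F(M):=\tr\big((M/\beta)^\nu\big)+\tr\big((\alpha M^{-1})^\nu\big).
\end{equation}
Let $\mathcal N$ be the set of measurable, symmetric positive-definite fields $C$ on $Q$ with $F(C)\le2d$ almost everywhere. Then $\MM(\alpha,\beta)\subset\mathcal N\subset\MM^+$. Given $A\in\MM(\alpha,\beta)$ on $Q$, we call \emph{calibrated coefficient} any minimizer over $\mathcal N$ of
\begin{equation}\label{eq:J}
\JJ(C):=\frac{m^2}{2}\,|N(C)-N(A)|^2+\int_QF(C).
\end{equation}
The second term penalizes oscillations, since homogenizing a mixture lowers the mean value of $F$.

\begin{lemma}[Existence]\label{le:exist}
A calibrated coefficient exists, and any such $C$ satisfies $|N(C)-N(A)|\le2\sqrt d/m$.
\end{lemma}

\begin{proof}
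Take a minimizing sequence that H-converges to $C$, and such that $C_j$, $C_j^{-1}$ and $F(C_j)$ converge weakly-$*$, the latter to $F^*\le2d$. The map $M\mapsto\tr(M^\nu)$ is convex and nondecreasing on positive matrices. Thus \eqref{eq:VR} gives $F(C)\le F^*$. Since $N(C_j)\to N(C)$, the field $C$ belongs to $\mathcal N$ and is a minimizer. The bound follows from $\JJ(C)\le\JJ(A)\le2d$.
\end{proof}

Given $A$ on $\Omega$, we solve this problem independently for each block, after rescaling to $Q$. Let $C_m\in\MM^+$ be the resulting field, extended by $\alpha I$ to $\Omega_0$. The upscaled coefficient is
\begin{equation}\label{eq:AH}
A_H:=\Pi_HC_m\in\MM^+.
\end{equation}
We denote by $u_H$ the continuous, piecewise affine Galerkin approximation of $u_{A_H}$ on $\TT_H$.

\section{Main results and further comments}\label{se:main}

\begin{theorem}[Upscaling at an algebraic rate]\label{th:main}
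There exist $\kappa,\gamma>0$, depending only on $d$, $\Omega$, $\alpha$, $\beta$ and $\eta$, such that the following holds. Let $A\in\MM(\alpha,\beta)$, and let $A_H$ be defined by \eqref{eq:AH} with $m:=\lfloor H^{-\kappa}\rfloor$. Then, for all $f\in L^2(\Omega)$, and for both $\bar u=u_{A_H}$ and $\bar u=u_H$,
\begin{equation}\label{eq:main}
\|u_A-\bar u\|_\Omega+\|\nabla u_A-\nabla_mR_A\bar u\|_\Omega+\|A\nabla u_A-A_H\nabla\bar u\|_{H^{-1}(\Omega)}\lesssim H^\gamma\|f\|_\Omega.
\end{equation}
\end{theorem}

The averaging in \eqref{eq:AH} would be inconsistent if it were applied to $A$ itself: for a rapidly oscillating coefficient, it returns the arithmetic mean instead of the homogenized tensor. It is harmless for $C_m$ because of the following result. For $1/b\in\mathbb N$, let $\pi_b$ denote averaging over the $b^{-d}$ equal cubes that partition $Q$, called \emph{pixels}.

\begin{theorem}[Regularity of calibrated coefficients]\label{th:reg}
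There exists $\gamma_0>0$, independent of $A$ and $m$, such that every calibrated coefficient $C$ satisfies
\begin{equation}
\|C-\pi_bC\|_Q^2\lesssim m^{2d}\,b^{\gamma_0}\qquad\text{whenever }1/b\in\mathbb N.
\end{equation}
\end{theorem}

\begin{remark}[Locality]
The tensor assigned to an element depends only on the values of $A$ within a distance $O(H^\kappa)$, and the coarse matrix has the stencil of linear finite elements. The number of element layers that are inspected grows as $H\to0$, so there is no conflict with the lower bound of \cite{Ye26}.
\end{remark}

\begin{remark}[Smooth effective coefficients]
In Section~\ref{se:conv}, we introduce a pixelwise constant field $B$ and a length $\varrho$ that is a fixed power of $1/m$. Mollifying $B$ at the scale $\varrho$ changes it only on a set of measure $O(1/m)$. By \eqref{eq:stab}, there is thus an exponent $\tau$ with the following property. For all $A\in\MM(\alpha,\beta)$ and $\epsilon\in(0,1)$, some smooth $A_\epsilon\in\MM^+$ satisfies $\|\nabla A_\epsilon\|_{L^\infty(\Omega)}\lesssim\epsilon^{-\tau}$, and $\|u_A-u_{A_\epsilon}\|_\Omega\le\epsilon\|f\|_\Omega$ for all $f$.
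\end{remark}

\begin{remark}[Scope of the result]
The rate for $u_H$ cannot be better than algebraic. Indeed, on quasi-uniform meshes the map $f\mapsto u_H$ has rank $O(H^{-d})$, so Weyl's law bounds its worst-case error from below by a multiple of $H^2$. The exponent delivered by our proof is very small, and we do not determine the optimal one. Problem \eqref{eq:J} is not convex, and we make no claim about the cost of solving it.
\end{remark}

\section{Regularity analysis}\label{se:reg}

This section proves Theorem~\ref{th:reg}. Every coefficient looks homogeneous on most cubes of a suitable size. On such a cube, a calibrated coefficient must have small variance, since otherwise a constant tensor would decrease $\JJ$. The difficulty is that the multiplier associated with the misfit is large and indefinite. We therefore prove decay for a quantity that involves both the variance and the multiplier.

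\subsection{Setting}

Let $C$ be a calibrated coefficient, and set $u_i:=u_i^C$. We write $D_r(x):=x+rQ$. For such a cube $D\subset Q$, we use the normalized norm $\nn{g}{D}^2:=\av{|g|^2}{D}$, and we define the variance
\[
V(D):=\nn{C-\av{C}{D}}{D}^2\lesssim1.
\]
For a finite family $g=(g_k)$, squared norms and seminorms are summed over $k$. No constant below depends on the size of the family.

Let $\HH(D)$ be the space of all $v\in H^1(D)/\R$ with $\ddiv(C\nabla v)=0$ in $D$. For $p\in\R^d$, let $w_p\in\HH(D)$ have the trace $y\mapsto p\cdot y$. Then $\av{\nabla w_p}{D}=p$. The function $w_p-p\cdot y$ solves a Dirichlet problem with right-hand side $\ddiv((C-\av{C}{D})p)$, so that
\begin{equation}\label{eq:wp}
\nn{\nabla w_p-p}{D}^2\lesssim V(D)|p|^2.
\end{equation}
Define the symmetric matrix $a=a(D)$ by $ap:=\av{C\nabla w_p}{D}$. Then $p\cdot ap=\av{C\nabla w_p\cdot\nabla w_p}{D}$. The Dirichlet principle and the inequality $C\nabla w_p\cdot\nabla w_p\ge2z\cdot\nabla w_p-z\cdot C^{-1}z$, $z\in\R^d$, give
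\begin{equation}\label{eq:VRa}
a\le\av{C}{D},\qquad a^{-1}\le\av{C^{-1}}{D}.
\end{equation}
Every $v\in\HH(D)$ splits uniquely as
\begin{equation}\label{eq:split}
v=w_p+\rho,\qquad p=\av{\nabla v}{D},\qquad\rho\in\HH^0(D):=\{\rho\in\HH(D):\av{\nabla\rho}{D}=0\}.
\end{equation}

A single seminorm measures both how far a trace is from being affine and how far a normal flux is from that of a constant field. Consider the orthogonal decomposition
\begin{equation}\label{eq:dec}
\nabla H^1(D)=\R^d\oplus\nabla H^1_0(D)\oplus\mathcal G(D),
\end{equation}
where $\mathcal G(D)$ consists of the fields $\nabla h$ with $h\in H^1(D)$, $\Delta h=0$ and $\av{\nabla h}{D}=0$. For $g\in L^2(D;\R^d)$, let $\hh_D(g)$ be the normalized norm of the orthogonal projection of $g$ onto $\mathcal G(D)$. In \eqref{eq:split}, the projection of $\nabla v$ is the gradient of a function having the same trace as $\rho$. Hence, by the Dirichlet principle,
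\begin{equation}\label{eq:rho}
\nn{\nabla\rho}{D}\lesssim\hh_D(\nabla v).
\end{equation}
Let $(e_l)$ be the canonical basis of $\R^d$, and set
\[
G(D):=\sum_{l=1}^d\hh_D(C\nabla w_{e_l})^2\lesssim1.
\]
The field $C\nabla w_p-ap$ is orthogonal to the first two summands in \eqref{eq:dec}. Therefore,
\begin{equation}\label{eq:gap}
|\av{(C\nabla w_p-ap)\cdot\nabla\varphi}{D}|\le G(D)^{1/2}|p|\,\nn{\nabla\varphi}{D}\qquad\forall\varphi\in H^1(D).
\end{equation}

\subsection{Selection of a scale}

The two lemmas of this subsection do not use the minimality of $C$.

\begin{lemma}[Square function]\label{le:sq}
For all $g\in L^2(\R^d;\R^d)$,
\[
\int_0^\infty\!\!\int_{\R^d}\hh_{D_r(x)}(g)^2\,dx\,\frac{dr}{r}\lesssim\|g\|_{\R^d}^2.
\]
\end{lemma}

\begin{proof}
We claim that, for $z\in\mathbb C^d$ with $|z|=1$ and $\xi\in\R^d$,
\begin{equation}\label{eq:symb}
\hh_Q(ze^{i\xi\cdot y})\lesssim\min(|\xi|,|\xi|^{-1/3}).
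\end{equation}
The first bound holds because $\hh_Q$ vanishes on constants. For the second one, assume $|\xi|\ge1$, and let $h$ be harmonic with $\|\nabla h\|_Q=1$. For $t\in(0,1]$, let $\chi$ vanish within distance $t$ of $\partial Q$, be equal to one beyond distance $2t$, and satisfy $0\le\chi\le1$ and $|\nabla\chi|\lesssim1/t$. Interior regularity gives $\|\nabla(\chi\nabla h)\|_Q\lesssim1/t$. Integrating by parts in the term that contains $\chi$, we get
\[
\Big|\int_Qe^{i\xi\cdot y}z\cdot\nabla h\Big|\le\|1-\chi\|_Q+\Big|\int_Qe^{i\xi\cdot y}z\cdot\chi\nabla h\Big|\lesssim t^{1/2}+\frac1{t|\xi|}.
\]
The choice $t=|\xi|^{-2/3}$ proves \eqref{eq:symb}.

If $(\nabla h_j)$ is an orthonormal basis of $\mathcal G(Q)$, then $\hh_{D_r(x)}(g)^2=\sum_j|\int_Qg(x+ry)\cdot\nabla h_j(y)\,dy|^2$. With $\mathcal F$ the unitary Fourier transform, Plancherel's theorem in $x$ gives
\[
\int_{\R^d}\hh_{D_r(x)}(g)^2\,dx=\int_{\R^d}\hh_Q\big(\mathcal Fg(\xi)e^{ir\xi\cdot y}\big)^2\,d\xi.
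\]
We conclude by using \eqref{eq:symb} and integrating with respect to $dr/r$.
\end{proof}

Given a cube $D\subset Q$ of side $r$ and $s\in(0,\frac14]$, we consider the cubes $D':=D_{sr}(x)\subset\frac34D$ with $x\in\frac12D$, and we write $\EE$ for the mean value over $x\in\frac12D$. All the quantities attached to $D'$ below are continuous in $x$, by continuity of translations in $L^2$.

\begin{lemma}[Good scale]\label{le:scale}
For every $\delta\in(0,\frac14]$, there is $s_0(\delta)\in(0,\delta)$ with the following property. For every cube $D\subset Q$ and every finite family $g$ in $L^2(D;\R^d)$, there is $s\in[s_0(\delta),\delta]$ such that
\[
\EE\,G(D')\lesssim\delta\,V(D),\qquad\EE\,\hh_{D'}(g)^2\lesssim\delta\,\nn{g}{D}^2.
\]
The hidden constants are independent of $\delta$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $D$ has unit side. Extend $g$ by zero and $C$ by $\av{C}{D}$ outside $D$. Set $E:=C-\av{C}{D}$, so that $\|E\|_{\R^d}^2=V:=V(D)$. For $L>0$ and $1\le l\le d$, let $\phi_l\in H^1(\R^d)$ solve
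\[
L^{-2}\phi_l-\ddiv(C\nabla\phi_l)=\ddiv(Ee_l).
\]
Then $\|\nabla\phi_l\|_{\R^d}^2\lesssim V$. Let $\mathcal L$ be the nonnegative self-adjoint operator $-\ddiv C\nabla$ on $L^2(\R^d)$. Since $|(Ee_l,\nabla\varphi)_{\R^d}|\lesssim V^{1/2}\|\mathcal L^{1/2}\varphi\|_{\R^d}$, we can write $\ddiv(Ee_l)=\mathcal L^{1/2}\psi_l$ with $\|\psi_l\|_{\R^d}^2\lesssim V$. Thus $\phi_l=\mathcal L^{1/2}(L^{-2}+\mathcal L)^{-1}\psi_l$. For all $t>0$, we have $\int_0^\infty\frac{tL^{-2}}{(L^{-2}+t)^2}\frac{dL}{L}=\frac12$, and so the spectral theorem gives
\[
\int_0^\infty L^{-2}\sum_l\|\phi_l\|_{\R^d}^2\,\frac{dL}{L}\lesssim V.
\]
Set $\theta:=e^{-1/\delta}$ and $T:=\delta^{-3}\theta^{-2}$. We can then fix $L\in[\delta e^{-T},\delta]$ such that
\begin{equation}\label{eq:sublin}
\sum_l\|\phi_l\|_{\R^d}^2\lesssim\delta^3\theta^2L^2V.
\end{equation}
The fields $\sigma_l:=Ee_l+C\nabla\phi_l$ satisfy $\|\sigma_l\|_{\R^d}^2\lesssim V$. The interval $[\theta L,L]$ has logarithmic length $1/\delta$. By Lemma~\ref{le:sq}, it contains some $s$ such that, simultaneously,
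\begin{equation}\label{eq:pigeon}
\EE\sum_l\hh_{D'}(\sigma_l)^2\lesssim\delta V,\qquad\EE\,\hh_{D'}(g)^2\lesssim\delta\nn{g}{D}^2.
\end{equation}
We set $s_0(\delta):=\theta\delta e^{-T}$.

It remains to bound $G(D')$. Let $w'_l$ be the function $w_{e_l}$ of the cube $D'$, and let $\varphi_l:=w'_l-y_l-\phi_l$. Then $-\ddiv(C\nabla\varphi_l)=L^{-2}\phi_l$ in $D'$. Moreover, $\varphi_l+\chi\phi_l\in H^1_0(D')$ with $\chi:=(1-\operatorname{dist}(\cdot,\partial D')/(\delta s))_+$. Testing with this function and using $s\le L$, we find
\[
\nn{\nabla\varphi_l}{D'}\lesssim\nn{\nabla(\chi\phi_l)}{D'}+sL^{-2}\nn{\phi_l}{D'}\lesssim\nn{\chi\nabla\phi_l}{D'}+(\delta s)^{-1}\nn{\phi_l}{D'}.
\]
The support of $\chi$ occupies a fraction $O(\delta)$ of $D'$ and moves with $x$. By Fubini's theorem, \eqref{eq:sublin} and $s\ge\theta L$,
\[
\EE\nn{\nabla\varphi_l}{D'}^2\lesssim\delta\|\nabla\phi_l\|_{\R^d}^2+(\delta s)^{-2}\|\phi_l\|_{\R^d}^2\lesssim\delta V.
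\]
Since $C\nabla w'_l=\av{C}{D}e_l+\sigma_l+C\nabla\varphi_l$, the assertion follows from \eqref{eq:pigeon}.
\end{proof}

\subsection{Comparison with a constant tensor}

Define the multiplier $c:=m^2(N(C)-N(A))$, which satisfies $|c|\lesssim m$ by Lemma~\ref{le:exist}. On a cube $D\subset Q$, it acts through the symmetric tensor
\[
W_D:=\sum_{i,j}c_{ij}\,u_i|_D\otimes u_j|_D\in\HH(D)\otimes\HH(D).
\]
By \eqref{eq:split}, there are a unique symmetric $d\times d$ matrix $S$, unique $\zeta_l\in\HH^0(D)$, and a unique symmetric $W^0\in\HH^0(D)\otimes\HH^0(D)$ such that
\begin{equation}\label{eq:W}
W_D=\sum_{l,l'}S_{ll'}\,w_{e_l}\otimes w_{e_{l'}}+\sum_l(w_{e_l}\otimes\zeta_l+\zeta_l\otimes w_{e_l})+W^0.
\end{equation}
Let $\|W^0\|_1$ be the trace norm of $W^0$, that is, the minimum of $\sum_k\nn{\nabla\rho_k}{D}^2$ over all finite decompositions $W^0=\sum_k\pm\rho_k\otimes\rho_k$ with $\rho_k\in\HH^0(D)$. We attach to $D$ the numbers
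\begin{equation}
\zz:=\nn{\nabla\zeta}{D},\qquad\mu:=1+|S|+\zz,\qquad Y:=\frac{\zz^2}{\mu}+\|W^0\|_1,
\end{equation}
as well as
\begin{equation}
\mathsf e:=\sum_i\nn{\nabla u_i}{D}^2,\qquad\omega:=m^2|D|\,\mathsf e^2,\qquad Z:=\mu V+Y+\omega.
\end{equation}
We shall prove that $Z$ decays from one scale to the next. Distinguishing the cases $\zz\le\mu/2$ and $\zz>\mu/2$, we see that
\begin{equation}\label{eq:mu}
\mu\le2(1+|S|)+4Y.
\end{equation}

A \emph{representation} on $D$ is a finite family $v_k\in\HH(D)$, with signs $\varepsilon_k$, such that $W_D=\sum_k\varepsilon_kv_k\otimes v_k$. It restricts to a representation on every subcube. We split $v_k=w_{p_k}+\rho_k$ as in \eqref{eq:split}, and set $P:=(p_k)_k$ and $\rr:=\nn{\nabla\rho}{D}$.

\begin{lemma}[Representations]\label{le:rep}
Every representation satisfies
\begin{equation}\label{eq:rep}
S=\sum_k\varepsilon_kp_k\otimes p_k,\qquad|S|\le|P|^2,\qquad\zz\le|P|\,\rr,\qquad\|W^0\|_1\le\rr^2.
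\end{equation}
Moreover, there is a representation, called reduced, with $|P|^2\le2d\mu$ and $\rr^2=Y$.
\end{lemma}

\begin{proof}
Expanding the products and identifying with \eqref{eq:W} gives the formula for $S$, together with $\zeta_l=\sum_k\varepsilon_k(p_k\cdot e_l)\rho_k$ and $W^0=\sum_k\varepsilon_k\rho_k\otimes\rho_k$. This proves \eqref{eq:rep}.

To build a reduced representation, we treat the three terms of \eqref{eq:W} separately. Diagonalizing $S$ contributes at most $\sqrt d\,|S|$ to $|P|^2$, and nothing to $\rr^2$. The second term equals $\sum_l(v_l^+\otimes v_l^+-v_l^-\otimes v_l^-)$, where $v_l^\pm:=(\mu^{1/2}w_{e_l}\pm\mu^{-1/2}\zeta_l)/\sqrt2$. It contributes $d\mu$ to $|P|^2$ and $\zz^2/\mu$ to $\rr^2$. An optimal decomposition of $W^0$ contributes nothing to $|P|^2$, and $\|W^0\|_1$ to $\rr^2$.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{le:cacc}
On every cube $D\subset Q$, we have $Z\lesssim\mu G+Y+\omega$.
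\end{lemma}

\begin{proof}
It suffices to bound $\mu V$.

(1) \emph{The competitor.} The second derivative of $M\mapsto\tr(M^\nu)$ in a symmetric direction $X$ is at least $\nu(\nu-1)\lambda_{\min}(M)^{\nu-2}|X|^2$. Hence \eqref{eq:VRa} and Jensen's inequality provide a constant $c_0>0$ such that
\[
F(a)\le\av{F(C)}{D}-2c_0V.
\]
Let $\Theta:=tVS/|S|$, with $\Theta:=0$ if $S=0$, and let $B:=a+\Theta$. The function $F$ is Lipschitz near the compact set $\{F\le2d\}$, and $V\lesssim1$. There is thus a constant $t_0\in(0,c_0]$ such that, for all $t\in(0,t_0]$, the matrix $B$ is positive definite and
\begin{equation}\label{eq:margin}
F(B)\le\av{F(C)}{D}-c_0V\le2d.
\end{equation}
The field $\widetilde C$ equal to $B$ in $D$ and to $C$ elsewhere therefore belongs to $\mathcal N$. The constants below are independent of $t$.

(2) \emph{Variation of the matrix $N$.} For $v\in\HH(D)$, let $\tilde v$ have the same trace as $v$ and solve $\ddiv(B\nabla\tilde v)=0$ in $D$. Set
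\[
\mathfrak b(v,\varphi):=\av{(B\nabla\tilde v-C\nabla v)\cdot\nabla\varphi}{D},\qquad\varphi\in H^1(D).
\]
This form depends on $\varphi$ only through its trace, and it is symmetric on $\HH(D)$. Let $z_v\in H^1(Q)/\R$ solve $(\widetilde C\nabla z_v,\nabla\varphi)_Q=|D|\,\mathfrak b(v,\varphi)$ for all $\varphi\in H^1(Q)$. We define on $\HH(D)$ the symmetric bilinear form
\[
\mathfrak t(v,v'):=-\mathfrak b(v,v')+|D|^{-1}(\widetilde C\nabla z_v,\nabla z_{v'})_Q.
\]
Extend $\tilde u_i$ by $u_i$ outside $D$. Then $(\widetilde C\nabla\tilde u_i,\nabla\varphi)_Q=(\lambda_i,\varphi)_{\partial Q}+|D|\,\mathfrak b(u_i,\varphi)$, so the lifting of $\lambda_i$ for $\widetilde C$ is $\tilde u_i-z_{u_i}$. Consequently,
\begin{equation}\label{eq:dN}
N(\widetilde C)_{ij}-N(C)_{ij}=-(\lambda_i,z_{u_j})_{\partial Q}=-(\widetilde C\nabla(\tilde u_i-z_{u_i}),\nabla z_{u_j})_Q=|D|\,\mathfrak t(u_i,u_j).
\end{equation}
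The number $|D|^{-1/2}\|\nabla z_v\|_Q$ is controlled by the norm of $\mathfrak b(v,\cdot)$ with respect to $\nn{\nabla\cdot}{D}$, and this norm is $O(\nn{\nabla v}{D})$. In particular,
\begin{equation}\label{eq:dN2}
|N(\widetilde C)-N(C)|\lesssim|D|\,\mathsf e.
\end{equation}
Since $\tilde w_p$ is affine, we have $\mathfrak b(w_p,w_p)=p\cdot\Theta p$. By \eqref{eq:gap}, the norm of $\mathfrak b(w_p,\cdot)$ is at most $(|\Theta|+G^{1/2})|p|$. For $v=w_p+\rho$, Young's inequality then gives
\begin{equation}\label{eq:t}
|\mathfrak t(v,v)+p\cdot\Theta p|\lesssim(|\Theta|^2+G)|p|^2+\nn{\nabla\rho}{D}^2.
\end{equation}

(3) \emph{Minimality.} We expand the square in $\JJ(\widetilde C)$ and use \eqref{eq:margin}--\eqref{eq:dN2}:
\[
0\le\frac{\JJ(\widetilde C)-\JJ(C)}{|D|}\le\sum_{i,j}c_{ij}\mathfrak t(u_i,u_j)-c_0V+O(\omega).
\]
By bilinearity, the sum equals $\sum_k\varepsilon_k\mathfrak t(v_k,v_k)$ for any representation. We choose a reduced one, apply \eqref{eq:t}, and observe that $\sum_k\varepsilon_kp_k\cdot\Theta p_k=tV|S|$. This yields
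\[
tV|S|+c_0V\lesssim\mu(t^2V^2+G)+Y+\omega.
\]
Using $t\le c_0$, $V\lesssim1$ and \eqref{eq:mu}, we arrive at $t\mu V\lesssim t^2\mu V+\mu G+Y+\omega$. The first term on the right-hand side is absorbed by fixing $t$ small enough.
\end{proof}

\subsection{Decay estimate}

\begin{lemma}[One-step decay]\label{le:decay}
There is $s_0\in(0,\frac14)$, independent of $A$ and $m$, such that for every cube $D\subset Q$ there is $s\in[s_0,\frac14]$ with
\[
\EE\,Z(D')\le2^{-d-1}Z(D).
\]
\end{lemma}

\begin{proof}
Unprimed quantities refer to $D$, and primed ones to $D'$. Take a reduced representation $(v_k)$ on $D$, and set $g_k:=\nabla v_k-p_k$. By \eqref{eq:wp},
\[
\nn{g}{D}^2\lesssim|P|^2V+\rr^2\lesssim Z.
\]
We apply \eqref{eq:mey} to $v_k-p_k\cdot y$, with datum $(C-\av{C}{D})p_k$, and sum over $k$ using the triangle inequality in $L^{q/2}$. Since $C$ is bounded, we obtain
\[
\av{|g|^q}{\frac34D}^{2/q}\lesssim Z+\mu V^{2/q}.
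\]
Let $\delta\in(0,\frac14]$, and let $s$ be given by Lemma~\ref{le:scale} for the family $g$. Let $P'$ and $\rr'$ correspond to the restriction of $(v_k)$ to $D'$, and set $\mathsf d:=|P'-P|=|\av{g}{D'}|$. By Jensen's inequality, \eqref{eq:rho} and Lemma~\ref{le:scale},
\begin{equation}\label{eq:four}
\EE\,\mathsf d^2\lesssim Z,\qquad(\EE\,\mathsf d^q)^{2/q}\lesssim Z+\mu V^{2/q},\qquad\EE\,\rr'^2\lesssim\delta Z,\qquad\EE\,G'\lesssim\delta V.
\end{equation}
In view of Lemma~\ref{le:cacc}, we have three terms to estimate.

(1) \emph{The term $\mu'G'$.} By \eqref{eq:rep}, $\mu'\le1+|P'|^2+|P'|\rr'\lesssim\mu+\mathsf d^2+\rr'^2$. Recall that $G'\lesssim1$ and $2/q+2\vartheta=1$. H\"older's inequality and \eqref{eq:four} give
\[
\EE(\mathsf d^2G')\lesssim(Z+\mu V^{2/q})(\delta V)^{2\vartheta}\lesssim\delta^{2\vartheta}Z.
\]
The two other contributions are $O(\delta Z)$. Hence $\EE(\mu'G')\lesssim\delta^{2\vartheta}Z$.

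(2) \emph{The term $Y'$.} By \eqref{eq:rep}, $|S-S'|\le2|P|\mathsf d+\mathsf d^2$. Together with \eqref{eq:mu}, this gives
\[
|P|^2\le2d\mu\lesssim\mu'+|P|\mathsf d+\mathsf d^2+Z.
\]
By Young's inequality, $|P'|^2\le2|P|^2+2\mathsf d^2\lesssim\mu'+\mathsf d^2+Z$. If $\mu'\ge\mathsf d^2+Z$, then $\zz'^2/\mu'\le|P'|^2\rr'^2/\mu'\lesssim\rr'^2$. Otherwise, $\zz'^2/\mu'\le\zz'\le|P'|\rr'\lesssim(\mathsf d^2+Z)^{1/2}\rr'$. In both cases, the last bound in \eqref{eq:rep} leads to
\[
Y'\lesssim\rr'^2+(\mathsf d^2+Z)^{1/2}\rr'.
\]
The Cauchy--Schwarz inequality and \eqref{eq:four} yield $\EE\,Y'\lesssim\delta^{1/2}Z$.

(3) \emph{The term $\omega'$.} Applying \eqref{eq:mey} to each $u_i$, followed by H\"older's inequality, we get $|D'|\mathsf e'\lesssim s^{2d\vartheta}|D|\mathsf e$. Since $\EE\,\mathsf e'\lesssim\mathsf e$ and $s\le\delta$, it follows that $\EE\,\omega'\lesssim\delta^{2\vartheta}\omega$.

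Altogether, $\EE\,Z'\lesssim\delta^\vartheta Z$, with a constant independent of $\delta$. We conclude by fixing $\delta$ small enough and setting $s_0:=s_0(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
We may assume $b\le1/16$. Set $o:=|C-\pi_bC|^2$. We claim that, for every integer $j\ge0$ and every cube $D\subset Q$ of side at least $4b\,s_0^{-j}$,
\begin{equation}\label{eq:ind}
\av{o}{\frac14D}\le4^d\,2^{-j}Z(D).
\end{equation}
For $j=0$, the pixels that meet $\frac14D$ lie in $D$, and $\pi_bC$ is the best constant approximation of $C$ on each of them. Hence $\av{o}{\frac14D}\le4^dV(D)\le4^dZ(D)$. For $j\ge1$, the cubes $D'$ of Lemma~\ref{le:decay} have side at least $4b\,s_0^{-(j-1)}$. By Fubini's theorem and the induction hypothesis,
\[
\av{o}{\frac14D}\le2^d\,\EE\av{o}{\frac14D'}\le2^d\,4^d\,2^{-(j-1)}\,\EE\,Z(D')\le4^d\,2^{-j}Z(D).
\]
This proves \eqref{eq:ind}.

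We next bound $Z$ crudely. Diagonalizing $c$ gives a representation with $|P|^2+\rr^2\lesssim|c|\,\mathsf e\lesssim m\,\mathsf e$. Moreover, $|D|\mathsf e\le\sum_i\|\nabla u_i\|_Q^2\lesssim n$. By \eqref{eq:rep} and $Y\le\zz+\|W^0\|_1$, we infer that $Z(D)\lesssim1+m^2n\,\mathsf e(D)$.

Take $r:=\sqrt b\ge4b$, and the largest $j$ such that $4b\,s_0^{-j}\le r$. Then $2^{-j}\lesssim b^{\gamma_0}$, where $\gamma_0:=\log2/(2\log(1/s_0))\le\frac14$. We integrate \eqref{eq:ind} over the centers $x$ such that $D_r(x)\subset Q$. The left-hand side controls the integral of $o$ outside the strip of width $r$ along $\partial Q$. On the right-hand side, $\int\mathsf e(D_r(x))\,dx\lesssim n$. As $o\lesssim1$ in the strip,
\[
\int_Qo\lesssim\sqrt b+m^2n^2b^{\gamma_0}\lesssim m^{2d}b^{\gamma_0}.\qedhere
\]
\end{proof}

\section{Convergence analysis}\label{se:conv}

\begin{proof}[Proof of Theorem~\ref{th:main}]
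Fix an integer $J\ge(2d+1)/\gamma_0$, and set
\[
\kappa:=\frac1{J+3},\qquad\gamma:=\frac{\kappa\vartheta}2,\qquad b:=m^{-J},\qquad\varrho:=m^{-J-2}.
\]
Then $H\le\varrho/m$ and $m^{-\vartheta/2}\lesssim H^\gamma$. We assume $\|f\|_\Omega=1$, and write $C:=C_m$.

(1) \emph{The upscaled equation.} Let $B\in\MM^+$ be obtained from $C$ by applying the rescaled operator $\pi_b$ in each block, with $B:=\alpha I$ in $\Omega_0$. The pixels now have side $m^{-J-1}=m\varrho$. By Theorem~\ref{th:reg},
\[
\|C-B\|_\Omega^2\lesssim m^{2d-J\gamma_0}\le1/m.
\]
Let $\Sigma_t$ be the union of $\Omega_0$ and of the points within distance $t$ of the boundary of their pixel. Then $|\Sigma_{4\varrho}|\lesssim1/m$. Since $\Pi_HB=B$ outside $\Sigma_\varrho$, and $\Pi_H$ is an orthogonal projector,
\[
\|C-A_H\|_\Omega\le\|C-B\|_\Omega+\|B-\Pi_HB\|_\Omega\lesssim m^{-1/2}.
\]
Hence \eqref{eq:stab} gives
\begin{equation}\label{eq:c1}
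\|\nabla(u_C-u_B)\|_\Omega+\|\nabla(u_C-u_{A_H})\|_\Omega+\|(C-A_H)\nabla u_C\|_\Omega\lesssim m^{-\vartheta}.
\end{equation}

(2) \emph{The finite element solution.} In each pixel, $u_B$ solves an equation with constant coefficients. Interior regularity gives $\|\nabla^2u_B\|_{\Omega\setminus\Sigma_\varrho}\lesssim1/\varrho$. Let $I_H$ be the Scott--Zhang operator \cite{SZ90}, which preserves the boundary condition. For each element $T$ with patch $\omega_T$, the error $\|\nabla(v-I_Hv)\|_T$ is bounded by a constant times $\|\nabla v\|_{\omega_T}$, and also by a constant times $H\|\nabla^2v\|_{\omega_T}$ if $v\in H^2(\omega_T)$. We use the second bound when $\omega_T$ misses $\Sigma_\varrho$. Otherwise $\omega_T\subset\Sigma_{4\varrho}$, and we use the first one. With \eqref{eq:small}, we obtain
\[
\|\nabla(u_B-I_Hu_B)\|_\Omega\lesssim\|\nabla u_B\|_{\Sigma_{4\varrho}}+H/\varrho\lesssim m^{-\vartheta}.
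\]
C\'ea's lemma and \eqref{eq:c1} then show that, for both choices of $\bar u$,
\begin{equation}\label{eq:c2}
\|\nabla(u_C-\bar u)\|_\Omega+\|C\nabla u_C-A_H\nabla\bar u\|_\Omega\lesssim m^{-\vartheta}.
\end{equation}

(3) \emph{Return to the original coefficient.} By Lemma~\ref{le:exist}, Lemma~\ref{le:exch} applies to the pair $(A,C)$:
\[
\|u_A-u_C\|_\Omega+\|\nabla u_A-\nabla_mR_Au_C\|_\Omega+\|A\nabla u_A-C\nabla u_C\|_{H^{-1}(\Omega)}\lesssim m^{-\vartheta/2}.
\]
Combining this bound with \eqref{eq:c2}, the Poincar\'e inequality and the stability of $R_A$ proves \eqref{eq:main}.
\end{proof}

\section{Conclusion}\label{se:concl}

We have shown that one tensor per element suffices to reproduce an arbitrary uniformly elliptic diffusion operator at an algebraic rate, in any dimension and with nearly the same ellipticity bounds. Neither a nonlocal coarse model nor a separation of scales is needed for such a rate. The local structure shared by the MHM and MsHHO methods reduces the problem to matching one matrix per block, and a penalized matching has regular solutions. Three questions remain open: the optimal exponent, the limit case $\eta=0$, and the efficient computation of the tensors.

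\end{document}
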